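\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=2.1cm,right=2.1cm,top=2.71cm,bottom=2.71cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}
\numberwithin{equation}{section}

\title[Normalized magnetic states on metric graphs]{Normalized solutions of magnetic Schr\"odinger equations on metric graphs without penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

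\begin{document}

\begin{abstract}
In this paper we give short proofs of the existence and multiplicity theorems of d'Avenia, He and Ji for normalized solutions of nonlinear magnetic Schr\"odinger equations on compact and noncompact metric graphs. Their dichotomy theorem, valid for every mass and every power, follows from one minimization in which the function and the frequency vary together. The small-mass results follow from the implicit function theorem, with no compactness assumption on the nonlinearity. A minimax argument is needed only to find infinitely many solutions, in a range where the energy is coercive.
\end{abstract}

\maketitle

\setcounter{tocdepth}{3}
\tableofcontents

\section{Introduction}

This paper deals with standing waves of prescribed mass for a magnetic Schr\"odinger operator on a metric graph. Such operators describe waves in thin branched structures, and we refer to \cite{BK} for the general theory.

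Let $\G$ be a connected metric graph with finitely many edges. Every edge $e$ is a copy $I_e$ of an interval $[0,\ell_e]$ or of the half-line $[0,+\infty)$. The bounded edges form the compact core $\K$, which is all of $\G$ when $\G$ is compact.

\subsection{Nonlinear Schr\"odinger equations on metric graphs}

The study of the equation $-u''-\lambda u=\abs{u}^{p-2}u$ under a mass constraint splits at $p=6$. For $p<6$, and for $p=6$ with small mass, the constrained energy is coercive. Ground states can then be sought by minimization \cite{AST}, and on compact graphs Dovetta \cite{Do} found infinitely many solutions by Lusternik--Schnirelmann theory. For $p>6$ the constrained energy has no lower bound. Solutions were obtained in \cite{CJS,BCJS} through Morse index estimates and blow-up analysis, and in \cite{JS} through a linking argument.

A different route was opened by De Coster, Dovetta, Galant and Serra \cite{DDGS}. They describe the masses of action ground states on bounded domains by a Darboux-type property of the ground state level, seen as a function of the frequency. Galant and Weth \cite{GW} extended this to spectral gaps and obtained, on compact graphs without potentials, infinitely many solutions for every mass and every $p>2$. See also \cite{WC} for bounded domains. In these three works the energy space embeds compactly into $L^2$.

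\subsection{Magnetic equations on metric graphs}

D'Avenia, He and Ji \cite{DHJ} treated rough magnetic and electric potentials, for all $p>2$ and without assuming such a compact embedding. (Ground states in a magnetic field are also studied in \cite{CGS}.) Following \cite{BES,AHJ}, they replace the constraint by a singular penalization. They apply mountain pass and fountain-type theorems to the penalized functionals, prove compactness of Palais--Smale sequences below the essential spectrum, and then pass to the limit in the penalization parameter. Our aim is to prove their five main theorems more simply.

\subsubsection{The functional setting}

Let $A\in L^2_{\rm loc}(\G,\R)$ and $V\in L^1_{\rm loc}(\G,\R)$ with $V\geq1$, and put $D_A:=\frac1i\frac{d}{dx}-A$. We denote by $H=H^1_A(\G,\C)$ the space of continuous $u:\G\to\C$ for which
\[
\norm{u}^2:=\int_\G\left(\abs{D_Au}^2+V\abs{u}^2\right)dx<+\infty .
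\]
The real inner products of $H$ and $L^2(\G,\C)$ are written $(\cdot,\cdot)$ and $(\cdot,\cdot)_2$. The self-adjoint operator associated with the form $\norm{\cdot}^2$ is $T=D_A^2+V$ (see Section \ref{secspace}), and
\begin{equation}\label{l1}
\lambda_1:=\inf_{u\in H\setminus\{0\}}\frac{\norm{u}^2}{\norm{u}_2^2}=\min\sigma(T)\geq1 .
\end{equation}

Let $p>2$, and let $\Omega$ be either $\K$ or $\G$. We consider the equation
\[
D_A^2u+Vu-\lambda u=\chi_\Omega\abs{u}^{p-2}u
\]
with magnetic Kirchhoff conditions at the vertices. Set
\[
N(u):=\int_\Omega\abs{u}^p\,dx,\qquad E(u):=\frac12\norm{u}^2-\frac1pN(u),\qquad H_\mu:=\{u\in H:\norm{u}_2^2=\mu\}.
\]

\begin{definition}
A {\em solution of mass $\mu>0$ with multiplier $\lambda\in\R$} is a critical point of $E$ constrained on $H_\mu$ with Lagrange multiplier $\lambda$, that is, a function $u\in H_\mu$ such that
\begin{equation}\label{weak}
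(u,h)-\lambda(u,h)_2=\RE\int_\Omega\abs{u}^{p-2}u\bar h\,dx\qquad\text{for all }h\in H .
\end{equation}
\end{definition}

\subsubsection{The results}

The spectral hypotheses of \cite{DHJ} are the following, where $1\leq m\leq+\infty$ and $\inf\emptyset=+\infty$.
\begin{itemize}[leftmargin=3.5em]
\item[(G)] The infimum \eqref{l1} is attained at a function $\varphi_1$ with $\varphi_1\not\equiv0$ on $\K$.
\item[(G$_m$)] $T$ has $m$ distinct eigenvalues $\lambda_1<\lambda_2<\cdots$ below $\inf\sigma_{\rm ess}(T)$.
\end{itemize}
Under (G$_m$), each $\lambda_j$ is isolated in $\sigma(T)$ and has finite multiplicity, and the infimum \eqref{l1} is attained.

The theorems below are those of \cite{DHJ}, with the same numbering. The first three cover compact graphs and localized nonlinearities.

\begin{theorem}\label{th2}
Let $\Omega=\K\neq\emptyset$, and suppose that {\rm(G)} or {\rm(G$_m$)} holds. For every $\mu>0$, at least one of the following is true:
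\begin{enumerate}[label=\rm(\roman*)]
\item there is a solution of mass $\mu$ with multiplier $\lambda\leq\lambda_1$, and with $\lambda<\lambda_1$ under {\rm(G)};
\item every $\lambda<\lambda_1$ is the multiplier of a solution whose mass lies in $(0,\mu)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th3}
In the setting of Theorem \ref{th2}, there is $\mu_0>0$ such that {\rm(i)} holds, with $\lambda\geq0$, for all $0<\mu\leq\mu_0$. If $p<6$, then {\rm(i)} holds for all $\mu>0$.
\end{theorem}

\begin{theorem}\label{th4}
Let $\Omega=\K\neq\emptyset$, and suppose that {\rm(G$_m$)} holds.
\begin{enumerate}[label=\rm(\roman*)]
\item For each positive integer $j\leq m$ there is $\mu_j>0$ such that every $\mu\in(0,\mu_j)$ is the mass of at least $j$ solutions with pairwise different energies.
\item Let $m=+\infty$ and $\lambda_j\to+\infty$. If $p<6$ and $\mu>0$, or if $p=6$ and $0<\mu\leq\mu_0$, there is a sequence of solutions of mass $\mu$ whose energies tend to $+\infty$.
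\end{enumerate}
\end{theorem}

In the last two theorems the nonlinearity acts everywhere, and $\K$ may be empty.

\begin{theorem}\label{thn3}
Let $\Omega=\G$ be noncompact, and suppose that {\rm(G$_m$)} holds. There is $\mu_0^*>0$ such that every $\mu\in(0,\mu_0^*]$ is the mass of a solution with multiplier in $[0,\lambda_1)$.
\end{theorem}

\begin{theorem}\label{thn4}
In the setting of Theorem \ref{thn3}, for each positive integer $k\leq m$ there is $\mu_k^*>0$ such that every $\mu\in(0,\mu_k^*)$ is the mass of at least $k$ solutions with pairwise different energies.
\end{theorem}

We count solutions by their energies because $e^{i\theta}u$ is a solution whenever $u$ is.

\subsubsection{Comments on the proofs}

\begin{remark}
Theorems \ref{th2} and \ref{th3} come from minimizing the explicit function \eqref{Phi} of a pair $(v,\sigma)$, where $\sigma$ is the frequency. The condition of minimality in $v$ is the equation, and the condition in $\sigma$ is the mass constraint. Reading the mass from a derivative in the frequency is the idea of \cite{DDGS}; see also \cite{DST,MZ}. That method first solves the problem at each fixed frequency, and then studies the regularity of the ground state level, which need not be differentiable. Minimizing in both variables at once removes these steps: we only differentiate an elementary function of $\sigma$.
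\end{remark}

\begin{remark}
Theorems \ref{th4}{\rm(i)}, \ref{thn3} and \ref{thn4} all follow from Lemma \ref{lemsmall}, a Lyapunov--Schmidt reduction at one eigenvalue. Results of this type go back to B\"ohme \cite{Bo} and Marino \cite{Ma}; see also \cite{CFP}, and \cite{JS} for compact graphs. We use the perturbation scheme for critical manifolds presented in \cite{AM}, applied to a homogeneous Rayleigh functional as in \cite{SC}, and we give the full argument. No compactness of the nonlinear term is involved, so localized and non-localized nonlinearities need no separate treatment. Theorem \ref{th4}{\rm(ii)} is proved by the classical argument used in \cite{Do}.
\end{remark}

\begin{remark}
Our formula \eqref{mu0} for $\mu_0$ is the one found in \cite{DHJ}, and for $p=6$ we prove Theorem \ref{th4}{\rm(ii)} in the larger range $\mu<\sqrt3\,\mu_0$. We do not compute $\mu_j$, $\mu_0^*$ and $\mu_k^*$. The proofs in \cite{DHJ} give explicit conditions for them, while the statements assert only their existence.
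\end{remark}

\subsubsection{Plan of the paper}

Section \ref{secspace} collects the properties of $H$ that we need. Theorems \ref{th2} and \ref{th3} are proved in Section \ref{sec23}, Theorem \ref{th4} in Section \ref{sec4}, and Theorems \ref{thn3} and \ref{thn4} in Section \ref{secnc}. No result of \cite{DHJ} is used.

\section{The magnetic Sobolev space}\label{secspace}

On a single edge, the magnetic potential can be removed by a change of gauge (see \cite{KS,BK}). This reduces the next lemma to standard facts about $H^1$ of an interval.

\begin{lemma}\label{lemspace}
The space $H$ is a Hilbert space, it is dense in $L^2(\G,\C)$, and the restriction map $H\to L^p(\K,\C)$ is compact. Moreover, there is $C_p>0$ such that
\begin{equation}\label{GN}
\norm{u}_p^p\leq C_p\norm{u}^{\frac{p-2}{2}}\norm{u}_2^{\frac{p+2}{2}}\qquad\text{for all }u\in H .
\end{equation}
\end{lemma}

\begin{proof}
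On each edge put $v_e(x):=\exp\left(-i\int_0^xA_e\right)u_e(x)$. Then $\abs{v_e}=\abs{u_e}$ and $\abs{v_e'}=\abs{D_Au_e}$. Hence $u\mapsto(v_e)_e$ maps $H$ isometrically into the Hilbert space
\[
\bigoplus_e\left(H^1(I_e)\cap L^2(I_e,V\,dx)\right),\qquad\text{with squared norm }\sum_e\int_{I_e}\left(\abs{v_e'}^2+V\abs{v_e}^2\right)dx .
\]
The image is defined by finitely many linear relations among endpoint values, which express continuity of $u$ at the vertices. It is therefore closed, and $H$ is complete. Density holds because $H$ contains the smooth functions supported in compact subsets of the open edges. Compactness holds because $H^1(I_e)\hookrightarrow C(I_e)$ is compact for bounded $I_e$.

Finally, let $\ell\in(0,1]$ be a lower bound for the edge lengths. Averaging $\abs{v_e(x)}^2\leq\abs{v_e(y)}^2+2\norm{v_e}_2\norm{v_e'}_2$ over $y\in[0,\ell]$ gives $\norm{u}_\infty^2\leq(\ell^{-1}+2)\norm{u}\norm{u}_2$. Since $\norm{u}_p^p\leq\norm{u}_\infty^{p-2}\norm{u}_2^2$, we obtain \eqref{GN}.
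\end{proof}

Thus $\norm{\cdot}^2$ is a closed, densely defined, positive form on the complex space $L^2(\G,\C)$. By the representation theorems \cite[Chapter VI, Section 2]{Ka}, it determines a self-adjoint operator $T\geq1$ with $\operatorname{dom}(T^{1/2})=H$ and $\norm{u}=\norm{T^{1/2}u}_2$.

From now on $H$ is regarded as a real space. Since $p>2$, the functional $N$ is of class $C^2$ on $L^p(\G,\C)$, hence on $H$ by \eqref{GN}.

\section{Proofs of Theorems \ref{th2} and \ref{th3}}\label{sec23}

In this section $\Omega=\K\neq\emptyset$. Put $Q_\sigma(v):=\norm{v}^2-\sigma\norm{v}_2^2$. By \eqref{l1},
\begin{equation}\label{coer}
Q_\sigma(v)\geq\min\left\{1,1-\frac{\sigma}{\lambda_1}\right\}\norm{v}^2\qquad\text{for all }\sigma\leq\lambda_1,\ v\in H .
\end{equation}
In particular, for $\sigma<\lambda_1$, the form $Q_\sigma$ is the square of an equivalent Hilbert norm.

\begin{lemma}\label{lemmin}
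Assume {\rm(G)}, and let $\mu>0$ and $s<\lambda_1$. There exist $\lambda\in[s,\lambda_1)$ and $u\in H\setminus\{0\}$ satisfying \eqref{weak} and
\begin{equation}\label{level}
\frac{p-2}{p}N(u)<(\lambda_1-\lambda)\mu ,
\end{equation}
such that either
\[
{\rm(a)}\quad\norm{u}_2^2=\mu,\qquad\text{or}\qquad{\rm(b)}\quad\norm{u}_2^2<\mu\ \text{ and }\ \lambda=s .
\]
\end{lemma}

\begin{proof}
Let $c$ be the infimum of
\begin{equation}\label{Phi}
\Phi(v,\sigma):=\frac{p-2}{p}\,Q_\sigma(v)^{\frac{p}{p-2}}+\sigma\mu\qquad\text{over }\{v\in H:N(v)=1\}\times[s,\lambda_1].
\end{equation}
Clearly $c\geq s\mu$. By (G) we may normalize $\varphi_1$ so that $N(\varphi_1)=1$. Since $p/(p-2)>1$, for small $t>0$ we have
\[
c\leq\Phi(\varphi_1,\lambda_1-t)=\lambda_1\mu-t\mu+\frac{p-2}{p}\left(t\norm{\varphi_1}_2^2\right)^{\frac{p}{p-2}}<\lambda_1\mu .
\]

Take a minimizing sequence $(v_n,\sigma_n)$ with $\sigma_n\to\lambda$. Then $\lambda\mu\leq c$, so $\lambda<\lambda_1$, and $\{v_n\}$ is bounded by \eqref{coer}. Along a subsequence $v_n\rightharpoonup v$ in $H$, and $N(v)=1$ by Lemma \ref{lemspace}. As $Q_{\sigma_n}(v_n)=Q_\lambda(v_n)+o(1)$ and $Q_\lambda$ is weakly lower semicontinuous, the pair $(v,\lambda)$ is a minimizer.

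Set $q:=Q_\lambda(v)>0$ and $u:=q^{1/(p-2)}v$. The function $v$ minimizes $Q_\lambda$ on $\{N=1\}$, so
\[
(v,h)-\lambda(v,h)_2=q\,\RE\int_\K\abs{v}^{p-2}v\bar h\,dx\qquad\text{for all }h\in H,
\]
which is \eqref{weak} for $u$. Since $N(u)=q^{p/(p-2)}$, the inequality $c<\lambda_1\mu$ is \eqref{level}. Finally,
\[
\partial_\sigma\Phi(v,\lambda)=\mu-q^{\frac{2}{p-2}}\norm{v}_2^2=\mu-\norm{u}_2^2 .
\]
The point $\lambda<\lambda_1$ minimizes $\Phi(v,\cdot)$ on $[s,\lambda_1]$. So this derivative is nonnegative, and it vanishes if $\lambda>s$. Hence (a) or (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Assume (G) and apply Lemma \ref{lemmin} for each $s<\lambda_1$. If (a) occurs for some $s$, we have (i). If (b) occurs for every $s$, we have (ii).

If (G$_m$) holds and (G) fails, an eigenfunction for $\lambda_1$ vanishes on $\K$. All its multiples then satisfy \eqref{weak} with $\lambda=\lambda_1$, and (i) holds for every $\mu>0$.
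\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Define
\begin{equation}\label{mu0}
\mu_0:=C_p^{-\frac{2}{p-2}}\Lambda^{\frac{6-p}{2p-4}},\qquad\text{where }\Lambda:=\lambda_1\text{ if }p\leq6,\quad\Lambda:=\frac{p\lambda_1}{p-2}\text{ if }p>6 .
\end{equation}
By the last paragraph of the previous proof we may assume (G). It then suffices to exclude case (b) of Lemma \ref{lemmin} for a suitable $s$. In that case, with $\nu:=\norm{u}_2^2<\mu$, testing \eqref{weak} with $u$ and using \eqref{GN} gives
\begin{equation}\label{test}
\norm{u}^2-s\nu=N(u)\leq C_p\norm{u}^{\frac{p-2}{2}}\nu^{\frac{p+2}{4}} .
\end{equation}

Take first $s=0$, so that $1\leq C_p\norm{u}^{(p-6)/2}\nu^{(p+2)/4}$. If $p\leq6$, we insert $\norm{u}^2\geq\Lambda\nu$. If $p>6$, we insert $\norm{u}^2=N(u)<\Lambda\mu$, which is \eqref{level}. Either way we get $1<C_p\Lambda^{(p-6)/4}\mu^{(p-2)/2}$, that is, $\mu>\mu_0$. So for $\mu\leq\mu_0$ case (a) occurs, with $\lambda\in[0,\lambda_1)$.

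Now let $p<6$ and $\mu>0$. With $\rho:=\norm{u}^2/\nu$, inequality \eqref{test} gives
\[
-s\leq C_p\,\mu^{\frac{p-2}{2}}\rho^{\frac{p-2}{4}}-\rho .
\]
Since $(p-2)/4<1$, the right-hand side is bounded above for $\rho>0$. Hence case (a) occurs when $-s$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{th4}}\label{sec4}

We first construct solutions of small mass. The following lemma allows both choices of $\Omega$.

\begin{lemma}\label{lemsmall}
Let $\lambda_*$ be an isolated eigenvalue of $T$ of finite multiplicity. For all small $\mu>0$ there is a solution $u_\mu$ of mass $\mu$, with multiplier $\lambda(\mu)$, such that
\[
\frac{2E(u_\mu)}{\mu}\to\lambda_*\quad\text{and}\quad\lambda(\mu)\to\lambda_*\qquad\text{as }\mu\to0^+ .
\]
If $\Omega=\G$, then also $\lambda(\mu)<\lambda_*$ for all small $\mu$.
\end{lemma}

\begin{proof}
Let $Y$ be the eigenspace of $\lambda_*$, let $W$ be its orthogonal complement in $H$, and let $S:=\{y\in Y:\norm{y}_2=1\}$, a compact sphere. We have
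\begin{equation}\label{eig}
(y,h)=\lambda_*(y,h)_2\qquad\text{for all }y\in Y,\ h\in H,
\end{equation}
so $Y$ and $W$ are also orthogonal in $L^2$. The operator $B:=(I-\lambda_*T^{-1})|_W$ satisfies $(Bw,w)=\norm{w}^2-\lambda_*\norm{w}_2^2$. By the spectral theorem it is an isomorphism of $W$, because $t/(t-\lambda_*)$ is bounded for $t\in\sigma(T)\setminus\{\lambda_*\}$.

For $\eps\in\R$ and $v\in H\setminus\{0\}$, put
\[
R_\eps(v):=\frac{\norm{v}^2}{2\norm{v}_2^2}-\eps\,\frac{N(v)}{p\norm{v}_2^p}.
\]
This function is of class $C^2$ in $(\eps,v)$ and homogeneous of degree $0$ in $v$. If $\eps=\mu^{(p-2)/2}$, then $E=\mu R_\eps$ on $H_\mu$. So for this $\eps$, each critical point $v$ of $R_\eps$ gives the solution $\sqrt\mu\,v/\norm{v}_2$ of mass $\mu$.

For $y\in S$ and $w\in W$ we have
\[
R_0(y+w)=\frac{\lambda_*}{2}+\frac{(Bw,w)}{2(1+\norm{w}_2^2)} .
\]
Let $F(\eps,y,w)\in W$ be the gradient of $w\mapsto R_\eps(y+w)$ on $W$. Then $F$ is of class $C^1$, with $F(0,y,0)=0$ and $\partial_wF(0,y,0)=B$. As $S$ is compact, the map $w\mapsto w-B^{-1}F(\eps,y,w)$ is a $\frac12$-contraction of a fixed small closed ball around $0$ in $W$, for all $y\in S$ and all small $\abs{\eps}$. Its fixed point $w_\eps(y)$ satisfies
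\[
F(\eps,y,w_\eps(y))=0,\qquad\norm{w_\eps(y)}\leq2\norm{B^{-1}F(\eps,y,0)}=O(\eps)\quad\text{uniformly on }S,
\]
and it is of class $C^1$ in $y$ by the implicit function theorem.

Let $y_\eps$ minimize $y\mapsto R_\eps(y+w_\eps(y))$ on $S$, and put $v:=y_\eps+w_\eps(y_\eps)$. The derivative $R_\eps'(v)$ vanishes on $W$ by construction. Since $w_\eps$ takes values in $W$, minimality and the chain rule show that it vanishes on the tangent space of $S$ at $y_\eps$. By homogeneity it vanishes on $v$. These directions span $H$, so $R_\eps'(v)=0$.

Now take $\eps=\mu^{(p-2)/2}$, $z:=v/\norm{v}_2$ and $u_\mu:=\sqrt\mu\,z$. Then $\norm{z-y_\eps}\to0$ as $\mu\to0^+$, and so $E(u_\mu)/\mu=R_\eps(z)\to\lambda_*/2$. Testing \eqref{weak} with $y_\eps$ and using \eqref{eig}, we find
\[
(\lambda_*-\lambda(\mu))\,(z,y_\eps)_2=\eps\,\RE\int_\Omega\abs{z}^{p-2}z\bar y_\eps\,dx ,
\]
whence $\lambda_*-\lambda(\mu)=\eps\,(N(y_\eps)+o(1))$. This tends to $0$. If $\Omega=\G$, it is positive for small $\mu$, because then $\min_SN>0$.
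\end{proof}

For part (ii) we recall the Lusternik--Schnirelmann theorem in its standard form; see \cite[Chapter II, Section 5]{St} or \cite{Sz}.

\begin{theorem}\label{thLS}
Let $M$ be a smooth, closed, symmetric submanifold of a real Hilbert space, with $0\notin M$. Let $f\in C^1(M,\R)$ be even, bounded below, and satisfy the Palais--Smale condition. Denote by $\Gamma_k$ the family of nonempty compact symmetric sets $X\subset M$ that admit no odd continuous map into $\R^{k-1}\setminus\{0\}$. If $\Gamma_k\neq\emptyset$, then $c_k:=\inf_{X\in\Gamma_k}\max_Xf$ is a critical value of $f$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th4}]
(i) Apply Lemma \ref{lemsmall} to $\lambda_1,\dots,\lambda_j$. The quotients $2E/\mu$ of the resulting solutions tend to $j$ different limits, so the energies are pairwise different for all small $\mu$.

(ii) Here $\sigma_{\rm ess}(T)=\emptyset$. Hence $T^{-1/2}$ is compact, that is, $H$ embeds compactly into $L^2(\G,\C)$. By \eqref{GN},
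\[
E(u)\geq\frac12\norm{u}^2-\frac{C_p}{p}\,\mu^{\frac{p+2}{4}}\norm{u}^{\frac{p-2}{2}}\qquad\text{on }H_\mu .
\]
So if $p<6$, or if $p=6$ and $\mu<\sqrt{3/C_6}=\sqrt3\,\mu_0$, there are $a,b>0$ with
\begin{equation}\label{Ecoer}
E(u)\geq a\norm{u}^2-b\qquad\text{on }H_\mu .
\end{equation}

A Palais--Smale sequence $\{u_n\}$ of $E|_{H_\mu}$ is therefore bounded, and for some $\omega_n\in\R$ it satisfies
\[
(u_n,\cdot)=\omega_n(u_n,\cdot)_2+\tfrac1pN'(u_n)+o(1)\qquad\text{in }H^* .
\]
Testing with $u_n$ shows that $\{\omega_n\}$ is bounded. By the compactness of $H\to L^2(\G,\C)$ and $H\to L^p(\K,\C)$, the right-hand side converges in $H^*$ along a subsequence. Hence so does $\{u_n\}$ in $H$.

We may thus apply Theorem \ref{thLS} to $E|_{H_\mu}$. By the Borsuk--Ulam theorem, $\Gamma_k$ contains the intersection of $H_\mu$ with any $k$-dimensional subspace, so every $c_k$ is a critical value. Given $L>0$, let $Z$ be the finite-dimensional span of the eigenfunctions with eigenvalue less than $L$. If $k>\dim_\R Z$ and $X\in\Gamma_k$, the orthogonal projection onto $Z$, being odd, vanishes at some $u\in X$. Then $\norm{u}^2\geq L\mu$, and \eqref{Ecoer} gives $c_k\geq aL\mu-b$. Therefore $c_k\to+\infty$.
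\end{proof}

\section{Proofs of Theorems \ref{thn3} and \ref{thn4}}\label{secnc}

\begin{proof}[Proof of Theorems \ref{thn3} and \ref{thn4}]
Apply Lemma \ref{lemsmall} with $\Omega=\G$. For $\lambda_*=\lambda_1\geq1$ it gives a solution of mass $\mu$ with $0<\lambda(\mu)<\lambda_1$ for all small $\mu>0$, which proves Theorem \ref{thn3}. For $\lambda_*=\lambda_1,\dots,\lambda_k$ it gives $k$ solutions of mass $\mu$ whose quotients $2E/\mu$ have different limits as $\mu\to0^+$, which proves Theorem \ref{thn4}.
\end{proof}

\end{document}
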